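\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,hyperref}

\def\R{\mathbb R}
\def\F{\mathbb F}
\def\Jet{{\mathcal J}}
\def\sky{\mathfrak S}
\def\cF{{\mathcal F}}
\def\cH{{\mathcal H}}
\let\p\partial
\let\phi=\varphi
\let\epsilon=\varepsilon
\newcommand{\lk}{\mathop{\mathrm{lk}}\nolimits}
\newcommand{\tb}{\mathop{\mathrm{tb}}\nolimits}
\newcommand{\Ext}{\mathop{\mathrm{Ext}}\nolimits}
\newcommand{\RHom}{\mathop{R\mathcal{H}om}\nolimits}
\newcommand{\MS}{\mathop{\mathrm{SS}}\nolimits}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{df}[thm]{Definition}

\renewcommand{\thesubsection}{\arabic{subsection}}
\numberwithin{equation}{subsection}

\begin{document}

\title{Link polynomials detect causality}
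\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that the HOMFLYPT polynomial and the Kauffman polynomial each detect
causality in $(2+1)$-dimensional globally hyperbolic spacetimes with Cauchy
surface~$\R^2$. Namely, events are causally unrelated if and only if the link formed
by their skies in the $3$-sphere has the same polynomial as the trivial link.
The proof turns a non-negative Legendrian isotopy between two skies into
an extra normal ruling of this link.
\end{abstract}

\maketitle

\subsection{Introduction}
Let $X$ be a globally hyperbolic spacetime of dimension $2+1$ with Cauchy surface
diffeomorphic to~$\R^2$. The light rays of $X$ form the open solid torus
$ST^*\R^2=\R^2\times S^1$, and the rays through an event $x\in X$ form a circle $\sky_x$,
the {\it sky\/} of~$x$. Embed the solid torus in $S^3$ in the standard way, so that the circles
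$\{q\}\times S^1$ are unknotted and unlinked, see~\S\ref{skies}. If no two of the events
$x_1,\dots,x_n$ lie on a common light ray, their skies form a link
$L(x_1,\dots,x_n)\subset S^3$. We orient its components arbitrarily.

\begin{thm}
\label{main}
The following conditions are equivalent\/{\rm :}
\begin{itemize}
\item[i)] the events $x_1,\dots,x_n$ are pairwise causally unrelated\/{\rm ;}
\item[ii)] the link $L(x_1,\dots,x_n)$ is trivial\/{\rm ;}
\item[iii)] its HOMFLYPT polynomial is that of the trivial $n$-component link\/{\rm ;}
\item[iv)] its Kauffman polynomial is that of the trivial $n$-component link.
\end{itemize}
\end{thm}

Low~\cite{Low} conjectured that two events are causally related exactly when their skies
are linked in the solid torus. The linking number does not suffice to see this.
Nat\'ario and Tod~\cite{NT} confirmed the conjecture in particular cases by computing
knot polynomials, and Chernov and Nemirovski~\cite{CN1} proved it in general.
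Their proof does not provide a computable invariant of smooth links. Chernov, Martin, and
Petkova~\cite{CMP} combined it with detection theorems for Khovanov homology to show
that this homology theory detects causality.

Allen and Swenberg~\cite{AS} then asked whether a link {\it polynomial\/} can do the same.
They gave evidence that the Jones polynomial can and that the Conway polynomial cannot.
The route taken in~\cite{CMP} is closed here, because none of the classical
polynomials is known to recognise the trivial link and the Jones polynomial is known
not to~\cite{EKT}. To the best of our knowledge, no link polynomial has previously been
shown to detect causality.

Theorem~\ref{main} answers the question for both two-variable polynomials. Only their
leading terms are needed, see Corollary~\ref{number}. In contrast to~\cite{AS}, there is no
need to add the core of the complementary solid torus to the link; a version with this extra
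component is given in~\S\ref{further}, together with the extension to all Cauchy surfaces other than
$S^2$ and~$\R P^2$. Our method does not apply to the Jones polynomial, and the
conjecture of Allen and Swenberg about it is left open.

The starting point is an idea of Chernov and Nemirovski~\cite{CN2}. They intersect a moving
Legendrian with an exact pre-Lagrangian submanifold, which they obtain from a function without
critical points on an open manifold. Along a non-negative isotopy, a min-max value of the contact
potential on the intersection can only grow. We use a one-parameter family of pre-Lagrangian planes
and keep all the min-max values on each of them. These values come in pairs, and the pairs form a normal
ruling in the sense of Chekanov--Pushkar~\cite{CP} and Fuchs~\cite{Fu}. Monotonicity, in the
sheaf-theoretic form due to Guillermou, Kashiwara, and Schapira~\cite{GKS}, gives a map between the data
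attached to two causally related skies. The cone of this map pairs the values differently
and so gives a second ruling. Finally, Rutherford's theorem~\cite{Ru} says that the polynomials count rulings.

Throughout the paper, $\F$ is the field with two elements and contact structures are co-oriented.

\subsection{Normal rulings}
Consider $\Jet^1\R=\R^3$ with coordinates $(u,h,v)$ and contact form $\alpha=dh-v\,du$.
The {\it front\/} of a Legendrian link $\Lambda\subset\Jet^1\R$ is its projection to the
plane $\Pi$ with coordinates $(u,h)$. We call $\Lambda$ {\it generic\/} if it is real analytic
and the only singularities of its front are cusps and transverse double crossings, all with distinct
$u$-coordinates. Any link can be made generic by a small Legendrian isotopy.
The values of $u$ over which there is no cusp or crossing are called {\it regular}.
A crossing of an oriented front is positive if and only if both strands point to the
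right or both point to the left.

\begin{df}
A {\it normal ruling\/} of a generic link is a partition into pairs of the strands over each
regular~$u$. It must be locally constant in $u$ and satisfy the following conditions.
\begin{itemize}
\item[(R1)] The two strands meeting at a cusp are paired. The other pairs persist.
\item[(R2)] The two strands meeting at a crossing are not paired. Either they keep their
partners or they exchange them, in which case the crossing is called a {\it switch}.
The other pairs persist.
\item[(R3)] Near a switch, the intervals of heights spanned by the two pairs involved are
disjoint or nested.
\end{itemize}
A ruling of an oriented link is {\it oriented\/} if all its switches are positive crossings.
\end{df}

Rulings of disjoint sublinks can be united to give a ruling of the whole link.

The HOMFLYPT polynomial $P(a,z)$ is defined by the relation
$aP(L_+)-a^{-1}P(L_-)=zP(L_0)$. The Kauffman polynomial is taken in the Dubrovnik form
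$K(a,z)=a^{-w}D(a,z)$, where $w$ is the writhe of a diagram,
$D(L_+)-D(L_-)=z\,(D(L_0)-D(L_\infty))$, and a positive curl multiplies $D$ by~$a$.
Both polynomials equal $1$ on the unknot. For the trivial $n$-component link,
\begin{equation}
\label{unlink}
P=\Bigl(\frac{a-a^{-1}}{z}\Bigr)^{n-1}\quad\mbox{ and }\quad
K=\Bigl(\frac{a-a^{-1}}{z}+1\Bigr)^{n-1}.
\end{equation}

\begin{thm}[Rutherford~\cite{Ru}]
\label{ruth}
Let $\Lambda$ be a generic oriented Legendrian link with Thurston--Bennequin number $\tb(\Lambda)$
and $c$ right cusps. The degrees of $K(\Lambda)$ and $P(\Lambda)$ in $a$ are at most
$-\tb(\Lambda)-1$. The coefficient of $a^{-\tb(\Lambda)-1}$ in $K(\Lambda)$ is
$$
\sum_\rho z^{\,\#\{\text{\rm switches of }\rho\}-c+1},
$$
where $\rho$ runs over all normal rulings. The same coefficient in $P(\Lambda)$ is
given by the same sum over the oriented normal rulings.
\end{thm}

The bounds on the degrees are older than~\cite{Ru}; see the references there.

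\subsection{Simple sheaves}
\label{sheaves}
A {\it sheaf\/} will mean an object of the bounded derived category of sheaves of
$\F$-vector spaces. Our reference for the microsupport $\MS$ is~\cite{KS}.
Identify a point $(u,h,v)\in\Jet^1\R$ with the ray spanned by the covector $dh-v\,du$
at $(u,h)\in\Pi$.

\begin{df}
A compactly supported sheaf $F$ on $\Pi$ is {\it simple along\/} a Legendrian link $\Lambda$ if
the non-zero part of $\MS(F)$ is the cone over $\Lambda$ and $F$ has microlocal rank one there,
see~\cite[\S7.5]{KS} and~\cite[\S5.1]{STZ}.
\end{df}

For a generic link, this has the following concrete meaning. The sheaf $F$ is constructible.
Since $\MS(F)$ contains no non-zero multiples of~$du$, the restriction $F_u$ of $F$ to any vertical line has
microsupport in the half-plane of non-negative multiples of~$dh$. Hence, $F_u$ is a finite direct sum of
sheaves $\F_{[b,c)}[-d]$, called {\it bars}. Rank one means that, for regular~$u$, the height
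of each strand is an end of exactly one bar and there are no other ends. Thus, the bars divide the strands
into pairs. We denote this pairing by~$\rho(F)$.

\begin{rem}
The plane $\{u=\mathrm{const}\}\subset\Jet^1\R$ is an exact pre-Lagrangian submanifold with
contact potential $h$ in the terminology of~\cite{CN2}. If $F$ comes from a generating function,
the ends of the bars are the min-max values of its restriction to the fibre over~$u$.
\end{rem}

A bar $\F_{[b,c)}[-d]$ assigns the degree $\mu=d$ to the strand at height $b$ and
the degree $\mu=d+1$ to the strand at height~$c$. The degree is constant along the smooth arcs of the front
and changes by one at each cusp~\cite[\S5.1]{STZ}. Directing the strands of even degree to the right, we obtain
the orientation of $\Lambda$ {\it induced\/} by~$F$. It is reversed when $F$ is replaced by~$F[1]$.

The next lemma goes back to Barannikov~\cite{Ba} and Chekanov--Pushkar~\cite{CP}, and
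to Shende, Treumann, and Zaslow~\cite[\S5]{STZ} in the case of sheaves. We recall the argument.

\begin{lem}
\label{bars}
If $F$ is simple along a generic link, then $\rho(F)$ is a normal ruling.
It is oriented for the orientation induced by~$F$.
\end{lem}

\begin{proof}
For $-\infty\le r<s$, let $W_u(r,s)$ be the cohomology of $F_u$ over $(-\infty,s)$
with supports in $\{h\ge r\}$. If $r$ and $s$ are not heights of strands, this space has one basis vector
for each bar with exactly one end in $(r,s)$. There are natural maps $W_u(r,s)\to W_u(r',s')$
for $r'\le r$ and $s'\le s$. These spaces and maps do not change as long as the levels involved
avoid the front, because $\MS(F)$ contains no non-zero multiples of~$du$.

Near a singular value of $u$, choose levels separating all the strands except for the two that meet.
Let $(r,s)$ be the slab containing those two. The ranks of the maps between the spaces $W_u(-\infty,\,\cdot\,)$
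determine the number of bars joining any two slabs. So the pairs not involving the slab $(r,s)$ persist,
and so does the set of partners of the strands in it. At a cusp, $W_u(r,s)$ vanishes on one side
and hence on both. This proves~(R1).

At a crossing, the stalks of $F$ in the four adjacent regions form a homotopy cartesian
square~\cite[Theorem 3.12]{STZ}. This means that
$$
W_u(r,s)=\ell_-\oplus\ell_+,
$$
where $\ell_-$ and $\ell_+$ are the lines contributed by the upper of the two strands to the left and
to the right of the crossing. (Precisely, $\ell_\pm$ is the image of $W_u(t,s)$, where $t$ lies between the
two strands and $u$ is on the corresponding side.) In particular, the two strands are not paired,
which proves~(R2).

Suppose that the crossing is a switch violating~(R3). Then the two bars are interlaced on both sides.
Let $t$ be a level between the two partners. On either side, the line of the upper strand is
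\begin{itemize}
\item[a)] the image of $W_u(r,t)\to W_u(r,s)$, if both partners are above the crossing;
\item[b)] the kernel of $W_u(r,s)\to W_u(t,s)$, if both are below it;
\item[c)] the kernel of $W_u(r,s)\to W_u(-\infty,s)$ in the remaining case.
\end{itemize}
None of these descriptions depends on the side. Hence $\ell_-=\ell_+$, which is impossible.

Finally, the two arcs through a switch are paired with the same strand, one on the left and the other
on the right. They therefore have the same degree, and the crossing is positive.
\end{proof}

\begin{exm}
\label{eye}
Let $U$ be the standard Legendrian unknot. Its front consists of the graphs of two functions $f_-\le f_+$
meeting at two cusps, and $\tb(U)=-1$. If $E=\{f_-(u)\le h<f_+(u)\}$ is the region between the graphs,
then the sheaf $\F_E$ is simple along~$U$.\qed
\end{exm}

Simple sheaves can be transported along isotopies. The following is~\cite[Theorem 3.7 and Proposition 3.12]{GKS};
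for the invariance of the microlocal rank, see~\cite[\S5.1]{STZ}.

\begin{thm}
\label{gks}
Let $\{\phi_t\}_{t\in\R}$ be a compactly supported contact isotopy of $\Jet^1\R$ that is stationary for
$t\notin[0,1]$, with $\phi_0=\mathrm{id}$. It induces an autoequivalence $\Psi$ of the category of sheaves on $\Pi$
taking sheaves simple along $\Lambda$ to sheaves simple along $\phi_1(\Lambda)$.
For $F$ simple along~$\Lambda$, there exists a sheaf $\cF$ on $\Pi\times\R$ such that
\begin{itemize}
\item[a)] $\cF|_{t=0}\cong F$ and $\cF|_{t=1}\cong\Psi(F)${\rm ;}
\item[b)] every non-zero covector in $\MS(\cF)$ is a positive multiple of $dh-v\,du-H\,dt$, where
$(u,h,v)\in\phi_t(\Lambda)$ and $H$ is the value of $\alpha\bigl(\frac{\p\phi_t}{\p t}\bigr)$ at this point.
\end{itemize}
\end{thm}

In particular, every knot Legendrian isotopic to $U$ carries a simple sheaf.

\subsection{Extensions and linking}
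\label{ext}
In this section, $\Lambda_1\sqcup\Lambda_2$ is a generic two-component link and $F_i$ is a sheaf simple along~$\Lambda_i$.
The components carry the induced orientations. A crossing of $\Lambda_1$ with $\Lambda_2$ is called {\it mixed}.

Let $\pi:\Pi\to\R$ be the projection to the $u$-axis and set
$$
\cH_{12}:=R\pi_*\RHom(F_1,F_2),\qquad \cH_{21}:=R\pi_*\RHom(F_2,F_1).
$$
These are constructible sheaves on $\R$ with compact support, and $H^*(\R;\cH_{12})=\Ext^*(F_1,F_2)$.
Over an interval of regular values, both $F_i$ become pull-backs from a vertical line once the strands
are straightened. So the stalk of $\cH_{12}$ at a regular $u$ has cohomology $\Ext^*(F_{1,u},F_{2,u})$.

The microsupports of $F_1$ and $F_2$ are disjoint outside the zero section. By~\cite[Proposition 5.4.14]{KS},
\begin{equation}
\label{tensor}
\RHom(F_1,F_2)\cong F_1^\vee\otimes F_2,\quad\mbox{ where } F_1^\vee=\RHom(F_1,\F_\Pi),
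\end{equation}
and the microsupport of this sheaf is contained in the fibrewise difference $\MS(F_2)-\MS(F_1)$.

Our first lemma is an instance of Kashiwara's index formula. We compute directly to fix the sign.

\begin{lem}
\label{euler}
$\sum_d(-1)^d\dim\Ext^d(F_1,F_2)=-\lk(\Lambda_1,\Lambda_2)$.
\end{lem}

\begin{proof}
Let $h_i(u)$ be the heights of the strands of $\Lambda_1$ and $h_j(u)$ those of~$\Lambda_2$.
Write $\epsilon=(-1)^\mu$ for the sign of a strand. The Euler characteristics of the stalks of
$F_1^\vee$ and $F_2$ at $(u,h)$ are
$$
\sum_{h_i(u)<h}\epsilon_i\quad\mbox{ and }\quad\sum_{h_j(u)\le h}\epsilon_j.
$$
Away from the fronts, this is read off from the bars. It then holds everywhere, because the restrictions of
$F_1^\vee$ and $F_2$ to a vertical line are sums of shifted constant sheaves on intervals of the form
$(b,c]$ and $[b,c)$, respectively.

The compactly supported Euler characteristic of an open ray is $-1$ and that of a closed ray is~$0$.
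By~(\ref{tensor}), the Euler characteristic of the stalk of $\cH_{12}$ at any $u$ is therefore
$$
g(u)=-\sum_{h_j(u)\le h_i(u)}\epsilon_i\epsilon_j.
$$
This function is locally constant except at the mixed crossings. At such a crossing~$u_0$,
$$
g(u_0)-\tfrac12\bigl(g(u_0-0)+g(u_0+0)\bigr)=-\tfrac12\,\epsilon_i\epsilon_j,
$$
and $\epsilon_i\epsilon_j$ is the sign of the crossing. The sum of the left hand sides is the Euler characteristic of
$H^*(\R;\cH_{12})$, and the sum of the right hand sides is $-\lk(\Lambda_1,\Lambda_2)$.
\end{proof}

A non-zero class in $\Ext^*(F_1,F_2)$ may well vanish on every vertical line. The next lemma shows that
in this case a class going in the opposite direction can be used instead.

\begin{lem}
\label{vertical}
Suppose that $\Ext^d(F_1,F_2)\ne0$. Then there exists a class in $\Ext^d(F_1,F_2)$ or in $\Ext^{2-d}(F_2,F_1)$
whose restriction to the vertical line over some regular $u$ is non-zero.
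\end{lem}

\begin{proof}
Like any constructible sheaf on $\R$ with compact support, $\cH_{12}$ is a direct sum of shifted constant sheaves on
bounded intervals.

None of these intervals is a point. Indeed, a non-zero multiple of $du$ can lie in $\MS(F_2)-\MS(F_1)$ only
over a mixed crossing, and then it is a positive multiple of $(v_1-v_2)\,du$, where $v_1$ and $v_2$ are the slopes of the two strands.
There is at most one crossing over each~$u$. By~\cite[Proposition 5.4.4]{KS}, $\MS(\cH_{12})$ contains at most one
ray over each point of~$\R$, whereas the microsupport of a skyscraper sheaf contains two.

Half-open intervals do not contribute to cohomology. So $\cH_{12}$ has a summand $\F_{[b,c]}[-d]$ or
$\F_{(b,c)}[1-d]$ with $b<c$. In the first case, the generator of the cohomology of this summand is non-zero at
every regular $u\in(b,c)$, and we are done.

In the second case, let $\mathbb D$ denote Verdier duality. It follows from~(\ref{tensor}) that
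$$
\mathbb D\RHom(F_1,F_2)\cong\RHom(F_2,\mathbb D F_1^\vee)\cong\RHom(F_2,F_1)[2].
$$
The supports are compact, so $\cH_{21}\cong(\mathbb D\cH_{12})[-2]$. Since $\mathbb D\F_{(b,c)}=\F_{[b,c]}[1]$,
the sheaf $\cH_{21}$ has a summand $\F_{[b,c]}[d-2]$. Its generator is the required class in $\Ext^{2-d}(F_2,F_1)$.
\end{proof}

\begin{prop}
\label{second}
If $\Ext^d(F_1,F_2)\ne0$, then $\Lambda_1\sqcup\Lambda_2$ has a normal ruling different from $\rho(F_1\oplus F_2)$.
If $d$ is odd, this ruling is oriented.
\end{prop}

\begin{proof}
Exchanging the components and replacing $d$ by $2-d$ if necessary, we obtain from Lemma~\ref{vertical} a morphism
$e:F_1\to F_2[d]$ such that $e_u\ne0$ for some regular~$u$. Complete it to a distinguished triangle
$$
F_2[d-1]\longrightarrow G\longrightarrow F_1\overset{e}{\longrightarrow}F_2[d].
$$
The knots are disjoint, so $G$ is simple along $\Lambda_1\sqcup\Lambda_2$ and assigns the same degrees to the strands as
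$G':=F_1\oplus F_2[d-1]$. By Lemma~\ref{bars}, $\rho(G)$ is a normal ruling. If $d$ is odd, then $G$ induces the given
orientations and $\rho(G)$ is oriented.

Suppose that $\rho(G)$ coincides with $\rho(F_1\oplus F_2)=\rho(G')$. A bar is determined by its ends and their degrees,
so $G_u\cong G'_u$. Apply $\Ext^*(F_{1,u},\,\cdot\,)$ to the restriction of the triangle. The connecting map
in the resulting long exact sequence takes the identity to $e_u\ne0$. Hence,
$$
\dim\Ext^*(F_{1,u},G_u)<\dim\Ext^*(F_{1,u},G'_u),
$$
a contradiction.
\end{proof}

\subsection{Leading terms}
For an oriented link $L$, let $\nu_K(L)$ and $\nu_P(L)$ be the values at $z=1$ of the coefficients of the highest
power of $a$ in $K(L)$ and~$P(L)$. By~(\ref{unlink}), both numbers are equal to $1$ for a trivial link.

\begin{prop}
\label{leading}
Let $\Lambda=\Lambda_1\sqcup\dots\sqcup\Lambda_N$ be an oriented Legendrian link in $\Jet^1\R$ with
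all components Legendrian isotopic to~$U$. Suppose that there are sheaves $F_1$ and $F_2$ simple along $\Lambda_1$ and $\Lambda_2$
such that $\Ext^*(F_1,F_2)\ne0$. Then
\begin{itemize}
\item[a)] the degree of $P(\Lambda)$ in $a$ is $N-1-2\sum_{i<j}\lk(\Lambda_i,\Lambda_j)${\rm ;}
\item[b)] $\nu_K(\Lambda)\ge2${\rm ;}
\item[c)] if $\nu_P(\Lambda)=1$, then $\lk(\Lambda_i,\Lambda_j)\le0$ for all $i\ne j$ and $\lk(\Lambda_1,\Lambda_2)<0$.
\end{itemize}
\end{prop}

\begin{proof}
By Theorem~\ref{gks}, we may assume that $\Lambda$ is generic and choose simple sheaves $F_3,\dots,F_N$ along the other components.
After shifting, all the $F_i$ induce the given orientations. Then $\rho(F_1\oplus\dots\oplus F_N)$ is an oriented normal ruling.
So the bounds in Theorem~\ref{ruth} are attained, $\nu_K(\Lambda)$ is the number of normal rulings,
and $\nu_P(\Lambda)$ is the number of oriented ones. This proves (a), because
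$\tb(\Lambda)=-N+2\sum_{i<j}\lk(\Lambda_i,\Lambda_j)$.

Proposition~\ref{second} provides a second ruling of $\Lambda_1\sqcup\Lambda_2$. Its union with the rulings $\rho(F_i)$, $i\ge3$,
is a second ruling of~$\Lambda$. This proves~(b).

If $\nu_P(\Lambda)=1$, the same argument shows that $\Ext^d(F_i,F_j)=0$ for all odd $d$ and all $i\ne j$.
Lemma~\ref{euler} now gives $\lk(\Lambda_i,\Lambda_j)=-\dim\Ext^*(F_i,F_j)$, which proves~(c).
\end{proof}

\subsection{Isotopies that miss a point}
A Legendrian isotopy is {\it non-negative\/} if the contact form is non-negative on the velocity vectors
of one, and hence of any, parameterisation. Fix a point $m$ in the interior of the region $E$ from Example~\ref{eye}.

\begin{lem}
\label{monoton}
Let $\{\Lambda^t\}_{t\in[0,1]}$ be a non-negative Legendrian isotopy in $\Jet^1\R$ with $\Lambda^0=U$.
Suppose that none of the fronts of $\Lambda^t$ passes through~$m$. Then there exists a sheaf $F$ simple along $\Lambda^1$
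such that $\Ext^0(\F_E,F)\ne0$.
\end{lem}

\begin{proof}
Reparameterise the isotopy so that it is stationary near the ends and extend it to a compactly supported contact isotopy.
Let $\cF$ be the sheaf provided by Theorem~\ref{gks} for~$\F_E$, and let $F=\cF|_{t=1}$.
Denote by $\sigma:\Pi\times[0,1]\to\Pi$ the projection, and consider the restriction maps
$$
\F_E\overset{r_0}{\longleftarrow}R\sigma_*\bigl(\cF|_{\Pi\times[0,1]}\bigr)\overset{r_1}{\longrightarrow}F.
$$
The isotopy is non-negative, so every covector in $\MS(\cF)$ has a non-positive $dt$-component.
It follows that $r_0$ is an isomorphism, see~\cite[Proposition 4.8]{GKS}.

The fronts miss~$m$, so $\cF$ is locally constant near $\{m\}\times[0,1]$. Hence, the morphism
$r_1r_0^{-1}:\F_E\to F$ is an isomorphism on the stalks at~$m$. The stalk of $\F_E$ at $m$ is~$\F$, and so this morphism is non-zero.
\end{proof}

This is the sheaf-theoretic form of the monotonicity of min-max values from~\cite{CN2}.
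The hypothesis about $m$ is where the openness of the Cauchy surface will enter.

\subsection{Skies in the three-sphere}
\label{skies}
Let $X$ be as in the introduction and let $M\cong\R^2$ be a smooth spacelike Cauchy surface.
Two events are {\it causally related\/} if they are joined by a future or past directed causal curve.
We shall use the following facts, see~\cite{NT}, \cite{CN1}, and~\cite[\S10]{CN2}.
\begin{itemize}
\item[(S1)] The space of light rays is contactomorphic to $ST^*M$. Skies are Legendrian circles depending smoothly on the event,
and the sky of an event in $M$ is a fibre. In particular, every sky is Legendrian isotopic to a fibre.
\item[(S2)] The skies of two causally related events are connected, in one of the two orders, by a non-negative
Legendrian isotopy~\cite[Proposition 4.2]{CN1}.
\end{itemize}

Write $ST^*\R^2=\{(q,p)\in\R^2\times\R^2\mid |p|=1\}$, with the contact form $p\cdot dq$.
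The {\it standard embedding\/} into the unit sphere $S^3\subset\R^2\times\R^2$ is
$$
\iota(q,p):=\frac{(q,p)}{\sqrt{1+|q|^2}}.
$$
Its image is the complement of the circle $A=\{p=0\}$, and it takes any finite set of fibres to a trivial link.
We give $S^3$ the standard contact structure $\ker(p\cdot dq-q\cdot dp)$ and the corresponding orientation.
(The orientation does not matter for Theorem~\ref{main}.) The circles $A$ and $\{q=0\}$ are standard Legendrian unknots.

\begin{lem}
\label{embed}
The map $\iota$ is isotopic, through diffeomorphisms onto $S^3\setminus A$, to a contact embedding $\iota'$
taking the fibre over the origin to the circle $\{q=0\}$.
\end{lem}

\begin{proof}
Let $p=(\cos\theta,\sin\theta)$ and $q=\xi p+\eta p^\perp$, where $p^\perp=(-\sin\theta,\cos\theta)$. Then
$$
p\cdot dq=d\xi-\eta\,d\theta\quad\mbox{ and }\quad
\iota^*(p\cdot dq-q\cdot dp)=\frac{d\xi-2\eta\,d\theta}{1+|q|^2}.
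$$
So it is enough to precompose $\iota$ with the map $(\xi,\eta,\theta)\mapsto(\xi,\eta/2,\theta)$.
\end{proof}

For two events, the next statement is contained in~\cite[Lemma 4.3]{CN1}.

\begin{lem}
\label{unrelated}
The skies of pairwise causally unrelated events $x_1,\dots,x_n$ form a link isotopic to a union of fibres of $ST^*\R^2$.
\end{lem}

\begin{proof}
By~\cite{BS}, we can write $X=M\times\R$ so that $M=M\times\{0\}$, the lines $\{q\}\times\R$ are timelike and future directed,
and the second coordinate strictly increases along future directed causal curves.
Let $x_i=(q_i,t_i)$. The points $q_i$ are distinct. Set $x_i(T):=(q_i,\max(t_i,T))$.

If $x_j(T)$ were in the causal future of $x_i(T)$ for some $j\ne i$, its second coordinate would exceed~$T$,
so that $x_j(T)=x_j$. Then $x_j$ would be in the causal future of~$x_i$, contrary to the assumption.
Thus, increasing $T$ moves all the events to one level and keeps them unrelated.
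We then move this level to~$M$. The skies remain disjoint throughout.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
\label{proof}
Lemma~\ref{unrelated} shows that (i) implies~(ii), and (ii) clearly implies (iii) and~(iv).
Assume now that two of the events are causally related. We have to show that neither polynomial is given by~(\ref{unlink}).

By (S2), we can number the events so that a non-negative Legendrian isotopy leads from $\sky_{x_1}$ to~$\sky_{x_2}$.
By (S1), we can apply a compactly supported contact isotopy of $ST^*\R^2$ so that $\sky_{x_1}$ becomes the fibre over the origin.
Choose also Legendrian isotopies from this fibre to the other skies.

Remove from $S^3$ a point lying neither on $A$ nor on $\{q=0\}$. Identify the complement with $\Jet^1\R$ by a
co-orientation preserving contactomorphism taking $\{q=0\}$ to~$U$. Let $V$ be a neighbourhood of $U$ in $\Jet^1\R$ whose
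projection to $\Pi$ does not contain~$m$.

The dilations $(q,p)\mapsto(\lambda q,p)$, $0<\lambda\le1$, form a contact isotopy of $ST^*\R^2$. They fix the fibre over the origin
and preserve non-negativity. For small~$\lambda$, the dilation followed by $\iota'$ takes all the skies and
all the chosen isotopies into~$V$. We obtain a Legendrian link
$$
\Lambda=\Lambda_1\sqcup\dots\sqcup\Lambda_n\subset V,\qquad\Lambda_1=U,
$$
which is smoothly isotopic to $L(x_1,\dots,x_n)$ in $S^3\setminus A$. Its components are Legendrian isotopic to~$U$.
Moreover, $\Lambda_1$ is connected to $\Lambda_2$ by a non-negative isotopy whose fronts miss~$m$.
By Lemma~\ref{monoton}, the link $\Lambda$ satisfies the hypotheses of Proposition~\ref{leading}.

Part (b) of that proposition gives $\nu_K(\Lambda)\ge2$. So the Kauffman polynomial of $\Lambda$ is not that of the trivial link.

Suppose that the HOMFLYPT polynomial of $\Lambda$ is that of the trivial link. Then $\nu_P(\Lambda)=1$, and part~(c) shows
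that $\sum_{i<j}\lk(\Lambda_i,\Lambda_j)<0$. By part~(a), the degree of $P(\Lambda)$ in $a$ is greater than $n-1$.
This contradicts~(\ref{unlink}).\qed

\medskip
The proof shows that one integer is enough. Note that $\nu_K$ does not depend on the orientations of the components,
since changing them multiplies $K$ by a power of~$a$.

\begin{cor}
\label{number}
The number $\nu_K(L(x_1,\dots,x_n))$ is equal to $1$ if the events are pairwise causally unrelated
and is at least $2$ otherwise.\qed
\end{cor}

\begin{exm}
The skies of two timelike separated events in Minkowski space form a Hopf link. The leading coefficient of its Kauffman
polynomial is $z^{-1}+z$, so $\nu_K=2$ and the bound is attained. If the linking number is~$+1$, the leading term of $P$ is
$a^{-1}(z^{-1}+z)$. If it is~$-1$, then
\begin{equation}
\label{hopf}
P=a^3z^{-1}-a\,(z^{-1}+z)
\end{equation}
and $\nu_P=1$. So the degree in $a$ cannot be left out of the argument for the HOMFLYPT polynomial.\qed
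\end{exm}

\subsection{The axis and other Cauchy surfaces}
\label{further}
Allen and Swenberg~\cite{AS} record the position of the skies in the solid torus by adding the circle $A$ to the link.
For two unrelated events, the result is the connected sum of two Hopf links.
Orient $A$ and the skies so that each sky has linking number $-1$ with~$A$.

\begin{cor}
The events $x_1,\dots,x_n$ are pairwise causally unrelated if and only if the HOMFLYPT polynomial of $L(x_1,\dots,x_n)\cup A$
is the $n$-th power of~{\rm (\ref{hopf})}.
\end{cor}

\begin{proof}
If the events are unrelated, the link is a connected sum of $n$ negative Hopf links by Lemma~\ref{unrelated}, and $P$ is multiplicative.

Suppose that two of the events are related and that the polynomial is as stated. Then it has degree $3n$ in $a$, and $\nu_P=1$.
Proposition~\ref{leading} applies to $\Lambda\sqcup A$, where $\Lambda$ is the link constructed in~\S\ref{proof}.
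By part~(c), the sum $\ell$ of the pairwise linking numbers of the skies is negative.
By part~(a), the degree is $n-2(\ell-n)>3n$, a contradiction.
\end{proof}

Now let $X$ be any $(2+1)$-dimensional globally hyperbolic spacetime whose Cauchy surface is neither $S^2$ nor~$\R P^2$.
Its universal cover $\widetilde X$ is globally hyperbolic with Cauchy surface~$\R^2$.

\begin{cor}
Let $x,y\in X$ be events not lying on a common light ray and let $\widetilde x\in\widetilde X$ be a lift of~$x$.
Then $x$ and $y$ are causally related if and only if $y$ has a lift $\widetilde y$ such that the HOMFLYPT polynomial of
$L(\widetilde x,\widetilde y)$ differs from that of the trivial link. The same holds for the Kauffman polynomial.
\end{cor}

\begin{proof}
Causal curves in $X$ lift to $\widetilde X$, and causal curves in $\widetilde X$ project to~$X$.
It remains to apply Theorem~\ref{main}.
\end{proof}

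\begin{rem}
The two surfaces have to be excluded, cf.~\cite[\S10]{CN2}. In the product of the time axis with the round $S^2$ or $\R P^2$,
the events $(q,0)$ and $(q,2\pi)$ have the same sky. For $q'\ne q$, the causally related events $(q',0)$ and $(q,2\pi)$
therefore have the same pair of skies as the unrelated events $(q',0)$ and $(q,0)$.
\end{rem}

\begin{rem}
The Jones and Conway polynomials are obtained from $P$ by substitutions that mix the leading coefficient with the others.
The count of rulings is lost in the process, so Theorem~\ref{main} does not decide whether either of them detects causality.
\end{rem}

\end{document}
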